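\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=3.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\bz}{{\bar z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\C/\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Toda frames, constant gauges and tori of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carberry and Turner that a map of a 2-torus into $G/T$ with a Toda frame is of finite type. The simple real Lie group $G$ may be compact or non-compact, and $G/T$ carries the $k$-symmetric structure defined by the Coxeter automorphism. We replace the usual diagonalisation of the Lax operator by a formal gauge transformation to constant coefficients. The semisimplicity of cyclic elements is not needed, and Fourier series supply all of the analysis.
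\end{abstract}

\maketitle

\section{Introduction}

A harmonic map of a surface is of \emph{finite type} when it can be recovered from two commuting flows on a finite-dimensional space of polynomial loops. Beginning with \cite{PS:89, Hitchin:90}, large classes of harmonic tori in compact targets have been shown to have this property \cite{FPPS:92, BFPP:93, BP:94, Burstall:95}. Bolton, Pedit and Woodward \cite{BPW:95} treated the tori in flag manifolds $G/T$ that come from the affine Toda field equations. Carberry and Turner \cite[Theorem 5.2]{CT:11} extended this to every simple real Lie group $G$ preserved by a Coxeter automorphism: any map $\Tor\to G/T$ with a Toda frame is of finite type. We reprove their result, under the same hypotheses, as Theorem~\ref{thm:finite}.

The proofs known to us have two steps. One first constructs a formal Killing field, and then uses the compactness of the torus to cut it down to a polynomial one. Most of the work is in the first step. It rests on Kostant's theorem \cite{Kostant:59} that a cyclic element $W$ is semisimple, so that $\g^\C=\ker\ad W\oplus\operatorname{im}\ad W$. Following \cite{BFPP:93}, the argument of \cite{CT:11} passes to a matrix representation and uses this splitting to solve the $(1,0)$ part of the Killing field equation recursively. It then verifies the $(0,1)$ part, projects the solution to $\g^\C$, projects again to the twisted loop algebra, and finally identifies the second coefficient. The construction can be shortened by making the leading coefficient constant, as in \cite{HR:05}, or by diagonalising within the loop algebra, as Drinfeld and Sokolov do \cite{DS:85}. Both variants still depend on semisimplicity and on the splitting.

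Our observation is that on a torus there is no need to diagonalise anything. We normalise the $(0,1)$ part of the connection instead of the $(1,0)$ part, and so invert $\partial_\bz$ instead of $\ad W$. Every function on a torus is a $\bz$-derivative up to a constant, so a formal gauge transformation makes the $(0,1)$ part constant. Flatness forces the $(1,0)$ part to be constant too, and it is then itself a Killing field (Proposition~\ref{prop:formal}). This field solves both equations, lies in the twisted loop algebra and has the correct two leading coefficients, all by construction. Kostant's theorem, the splitting, the matrix representation and the two projections disappear. In exchange the construction is global: it uses both periods, whereas the classical one is local.

Several ingredients are borrowed. Conjugating a Lax operator order by order is the technique of \cite{DS:85}, and Hitchin \cite{Hitchin:90} also studies a family of flat connections near its pole through the $(0,1)$ part. Our normal form is a formal counterpart of the classical fact that a holomorphic vector bundle with a holomorphic connection on a complex torus is homogeneous \cite{Matsushima:59, Morimoto:59}. The second step, Lemma~\ref{lem:polynomial}, is the Jacobi field argument of Pinkall and Sterling \cite{PS:89}, as developed in \cite{BFPP:93} and \cite[Lemma 5.1]{CT:11}, and we only shorten it. No theorem from these papers is used in our proof.

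Section~\ref{sec:Toda} recalls the definitions and puts the connection of a Toda frame in a convenient gauge. The formal Killing field is constructed in section~\ref{sec:flat}, and section~\ref{sec:finite} completes the proof.

\section{Toda frames and finite type maps}\label{sec:Toda}

We work in the setting of \cite{CT:11}. Let $G$ be a connected real Lie group whose complexified Lie algebra $\g^\C$ is simple, and let $T$ be a Cartan subgroup with Lie algebra $\t$. Fix simple roots $\alpha_1,\ldots,\alpha_N$, let $\alpha_0$ be the lowest root and let $R_{\alpha_0},\ldots,R_{\alpha_N}$ be root vectors. Define $k\geq2$ by letting $k-1$ be the greatest height of a root. The \emph{Coxeter automorphism} $\sigma$ fixes $\t^\C$ pointwise and multiplies each root space of height $n$ by $e^{2\pi in/k}$. We assume that $\sigma$ preserves $G$.

For $j\in\Z$ write $\g_j$ for the $e^{2\pi ij/k}$-eigenspace of $\sigma$, and let a bar denote conjugation with respect to $\g$. Then
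\[
[\g_j,\g_l]\subset\g_{j+l},\qquad \overline{\g_j}=\g_{-j},\qquad \g_0=\t^\C,\qquad \g_1=\bigoplus_{j=0}^N\C R_{\alpha_j}.
\]
An element $W=\sum_{j=0}^N r_jR_{\alpha_j}$ is \emph{cyclic} if no $r_j$ vanishes.

Let $\Lambda\subset\C$ be a lattice. A smooth lift $F:\Tor\to G$ of $\psi:\Tor\to G/T$ is a \emph{Toda frame} if there are a constant cyclic element $W$ and a smooth map $\Omega:\C\to i\t$ such that
\begin{equation}\label{eq:frame}
F^{-1}F_z=\Omega_z+hW,\qquad\text{where } h=\Ad_{\exp\Omega}=e^{\ad\Omega}.
\end{equation}
The automorphism $h$ preserves each $\g_j$ and is the identity on $\g_0$. Since $\overline\Omega=-\Omega$, the form $F^{-1}dF$ is the value at $\lambda=1$ of
\[
\varphi_\lambda=(\Omega_z+\lambda hW)\,dz+(-\Omega_\bz+\lambda^{-1}h^{-1}\overline W)\,d\bz,
\]
and $\varphi_\lambda$ is $\g$-valued whenever $|\lambda|=1$. Let
\[
\cP_d=\Bigl\{\sum_{|j|\leq d}\lambda^j\xi_j \Bigm| \xi_j\in\g_j,\ \xi_{-j}=\overline{\xi_j}\Bigr\}
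\]
be the finite-dimensional space of real twisted loops of degree at most $d$.

\begin{definition}\label{def:finite}
The map $\psi$ is of \emph{finite type}, with lift $F$, if for some $d\equiv1\bmod k$ there is a smooth map $\xi:\Tor\to\cP_d$ such that
\begin{gather}
d\xi=[\xi,\varphi_\lambda],\label{eq:lax}\\
\varphi_\lambda=\bigl(\lambda\xi_d+\tfrac12\xi_{d-1}\bigr)\,dz+\bigl(\lambda^{-1}\xi_{-d}+\tfrac12\overline{\xi_{d-1}}\bigr)\,d\bz.\label{eq:adapted}
\end{gather}
Such a $\xi$ is called an \emph{adapted polynomial Killing field}.
\end{definition}

This is the notion of \cite[\S2]{CT:11} for the target $G/T$. Substituting \eqref{eq:adapted} into \eqref{eq:lax} gives the two commuting ordinary differential equations on $\cP_d$ from which $\psi$ is recovered \cite{BP:94}.

Gauging by $h$ makes the leading coefficient of $\varphi_\lambda$ constant and leaves only a negative power of $\lambda$ in its $(0,1)$ part. Put
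\[
u=2\Omega_z\in\g_0,\qquad q=h^{-2}\overline W\in\g_{-1}.
\]

\begin{lemma}\label{lem:gauge}
The maps $h$, $u$ and $q$ are $\Lambda$-periodic, and
\begin{equation}\label{eq:Toda}
q_z+[u,q]=0,\qquad u_\bz=[W,q].
\end{equation}
Moreover $\xi=h\eta$ satisfies \eqref{eq:lax} if and only if
\begin{equation}\label{eq:Killing}
\eta_z+[\lambda W+u,\eta]=0,\qquad \eta_\bz+[\lambda^{-1}q,\eta]=0.
\end{equation}
\end{lemma}

\begin{proof}
The components $\Omega_z$ and $r_je^{\alpha_j(\Omega)}R_{\alpha_j}$ of \eqref{eq:frame} are periodic. As $r_j\neq0$, each $e^{\alpha_j(\Omega)}$ is periodic. Every root is an integer combination of the $\alpha_j$, so $h$ is periodic, and hence so is $q$.

Because $\t^\C$ is abelian, $dh=h\circ\ad(d\Omega)=\ad(d\Omega)\circ h$. This gives the first equation of \eqref{eq:Toda}. It also reduces the Maurer--Cartan equation for $F^{-1}dF$ to $2\Omega_{z\bz}=[hW,h^{-1}\overline W]$. The right side equals $h[W,q]=[W,q]$, which gives the second. Finally, for $\xi=h\eta$ the same rule yields
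\[
d\xi+[\varphi_\lambda,\xi]=h\bigl(\eta_z+[\lambda W+u,\eta]\bigr)\,dz+h\bigl(\eta_\bz+[\lambda^{-1}q,\eta]\bigr)\,d\bz.\qedhere
\]
\end{proof}

\section{Flat connections on a torus}\label{sec:flat}

The following lemma contains all the analysis that we need.

\begin{lemma}\label{lem:Fourier}
Let $V$ be a finite-dimensional complex vector space, and let $f:\Tor\to V$ and $M:\Tor\to\operatorname{End}V$ be smooth.
\begin{enumerate}[\upshape(i)]
\item There is a smooth $x:\Tor\to V$ for which $x_\bz+f$ is constant.
\item If $f_\bz$ is constant then $f$ is constant.
\item The smooth solutions $v:\Tor\to V$ of $v_{z\bz}=Mv$ form a finite-dimensional space.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters of $\Tor$ are $e_\omega=\exp(\omega\bz-\bar\omega z)$, with $\omega$ ranging over a lattice in $\C$. They satisfy $(e_\omega)_\bz=\omega e_\omega$ and $(e_\omega)_{z\bz}=-|\omega|^2e_\omega$. Write $f=\sum f_\omega e_\omega$. For (i) take $x=-\sum_{\omega\neq0}\omega^{-1}f_\omega e_\omega$, which is smooth because its coefficients decay rapidly. In (ii) the hypothesis says that $\omega f_\omega=0$ for all $\omega\neq0$.

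For (iii) choose a Hermitian norm on $V$ and let $C=\max\|M\|$. If $v\neq0$ and $v_\omega=0$ whenever $|\omega|^2\leq C$, then Parseval's identity gives $\|v_{z\bz}\|_{L^2}>C\|v\|_{L^2}\geq\|Mv\|_{L^2}$. A solution is therefore determined by finitely many of its Fourier coefficients.
\end{proof}

Let $\cL$ be the Lie algebra of formal series $Y=\sum_j\lambda^jY_j$, where each $Y_j:\Tor\to\g_j$ is smooth and $Y_j=0$ for all large $j$. Let $\cL_-$ consist of the series containing only negative powers of $\lambda$. We adjoin to $\cL$ two commuting elements $\partial_z$ and $\partial_\bz$, with $[\partial_z,Y]=Y_z$ and $[\partial_\bz,Y]=Y_\bz$. If $X\in\cL_-$ then $\ad X$ maps the enlarged Lie algebra into $\cL$ and lowers the degree of every series. Hence only finitely many terms of the exponential series contribute to each power of $\lambda$, and $e^{\ad X}$ is an automorphism of the enlarged algebra.

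Set
\[
\nabla'=\partial_z+\lambda W+u,\qquad \nabla''=\partial_\bz+\lambda^{-1}q.
\]
Equations \eqref{eq:Toda} say that $[\nabla',\nabla'']=0$. A \emph{formal Killing field} is an element of $\cL$ which commutes with $\nabla'$ and $\nabla''$, that is, a solution of \eqref{eq:Killing} in $\cL$.

\begin{proposition}\label{prop:formal}
There is a formal Killing field $Y\in\lambda W+u+\cL_-$.
\end{proposition}

\begin{proof}
For $X\in\cL_-$, define $a\in\cL$ and $b\in\cL_-$ by
\[
e^{-\ad X}\nabla'=\partial_z+a,\qquad e^{-\ad X}\nabla''=\partial_\bz+b.
\]
Expanding the exponential, we have
\[
b=X_\bz+\lambda^{-1}q+\sum_{m\geq1}\frac{(-\ad X)^m}{m!}\Bigl(\lambda^{-1}q+\frac{X_\bz}{m+1}\Bigr).
\]
Each entry in these brackets lies in $\cL_-$. So $b_{-n}=(X_{-n})_\bz+f_n$, where $f_n:\Tor\to\g_{-n}$ depends only on $q$ and on the $X_{-l}$ with $l<n$. By Lemma~\ref{lem:Fourier}(i) we may choose $X_{-1},X_{-2},\ldots$ in turn so that every $b_{-n}$ is constant.

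The relation $[\partial_z+a,\partial_\bz+b]=0$ now reads $a_\bz=[a,b]$, or
\[
(a_j)_\bz=\sum_{n\geq1}[a_{j+n},b_{-n}].
\]
If the coefficients of $a$ above degree $j$ are constant then so is the right side, and $a_j$ is constant by Lemma~\ref{lem:Fourier}(ii). Since $a_j=0$ for large $j$, downward induction shows that $a$ is constant.

Thus $\partial_z$ commutes with $\partial_z+a$ and $\partial_\bz+b$, and so $e^{\ad X}\partial_z$ commutes with $\nabla'$ and $\nabla''$. So does $\nabla'$, and hence so does
\[
Y=\nabla'-e^{\ad X}\partial_z=\lambda W+u+\sum_{m\geq0}\frac{(\ad X)^m}{(m+1)!}X_z .
\]
The last sum lies in $\cL_-$.
\end{proof}

\section{The finite type theorem}\label{sec:finite}

It remains to truncate the formal Killing field and make it real.

\begin{lemma}\label{lem:polynomial}
For some $d>1$ with $d\equiv1\bmod k$, equations \eqref{eq:Killing} have a solution $\eta=\sum_{j=1}^d\lambda^j\eta_j$ in $\cL$ with $\eta_d=W$ and $\eta_{d-1}=u$.
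\end{lemma}

\begin{proof}
A series $Y\in\cL$ is a formal Killing field exactly when, for all $j$,
\begin{equation}\label{eq:coefficients}
(Y_j)_z+[u,Y_j]+[W,Y_{j-1}]=0,\qquad (Y_{j-1})_\bz+[q,Y_j]=0.
\end{equation}
Take $Y$ from Proposition~\ref{prop:formal}. If $k$ divides $j$ then $u$ and $Y_j$ both lie in $\t^\C$, so $[u,Y_j]=0$ and
\[
(Y_j)_{z\bz}=-[W,(Y_{j-1})_\bz]=[W,[q,Y_j]].
\]
By Lemma~\ref{lem:Fourier}(iii) the maps $Y_{-k},Y_{-2k},\ldots$ are linearly dependent over $\C$, say $\sum_{l=1}^mp_lY_{-kl}=0$ with $p_m=1$. Then
\[
Z=\sum_{l=1}^mp_l\lambda^{kl}\,Y
\]
is a formal Killing field with $Z_0=0$. Put $d=km+1$. As $k\geq2$, the summands with $l<m$ have degree at most $d-2$, so $Z$ begins $\lambda^dW+\lambda^{d-1}u+\cdots$.

Let $\eta=\sum_{j=1}^d\lambda^jZ_j$. For $j\geq1$ the equations \eqref{eq:coefficients} for $\eta$ coincide with those for $Z$, because $Z_0=0$. For $j\leq0$ all their terms vanish.
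\end{proof}

\begin{theorem}[Carberry--Turner]\label{thm:finite}
Every map $\psi:\Tor\to G/T$ admitting a Toda frame $F:\Tor\to G$ is of finite type.
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:polynomial} and let $\zeta=h\eta$. By Lemma~\ref{lem:gauge}, $\zeta$ is defined on $\Tor$ and satisfies \eqref{eq:lax}. Since $\varphi_\lambda$ is real for $|\lambda|=1$, its conjugate $\sum_{j=1}^d\lambda^{-j}\overline{\zeta_j}$ also satisfies \eqref{eq:lax}. Their sum
\[
\xi=\sum_{j=1}^d\bigl(\lambda^j\zeta_j+\lambda^{-j}\overline{\zeta_j}\bigr)
\]
is therefore a solution with values in $\cP_d$. It has $\xi_d=hW$ and $\xi_{d-1}=hu=2\Omega_z$, and hence $\xi_{-d}=h^{-1}\overline W$ and $\overline{\xi_{d-1}}=-2\Omega_\bz$. This is \eqref{eq:adapted}.
\end{proof}

The periodicity of $F$ and the cyclicity of $W$ were used only to show that $h$ and $\Omega_z$ are periodic. The same proof thus gives a doubly periodic adapted polynomial Killing field for any $F:\C\to G$ satisfying \eqref{eq:frame} with $h$ and $\Omega_z$ doubly periodic, whether or not $W\in\g_1$ is semisimple.

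\begin{thebibliography}{99}

\bibitem{BPW:95}
J.~Bolton, F.~Pedit and L.~M. Woodward.
Minimal surfaces and the affine Toda field model.
\emph{J. Reine Angew. Math.}, 459:119--150, 1995.

\bibitem{Burstall:95}
F.~E. Burstall.
Harmonic tori in spheres and complex projective spaces.
\emph{J. Reine Angew. Math.}, 469:149--177, 1995.

\bibitem{BFPP:93}
F.~E. Burstall, D.~Ferus, F.~Pedit and U.~Pinkall.
Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras.
\emph{Ann. of Math.}, 138:173--212, 1993.

\bibitem{BP:94}
F.~E. Burstall and F.~Pedit.
Harmonic maps via Adler--Kostant--Symes theory.
In \emph{Harmonic maps and integrable systems}, Aspects Math. E23, pages 221--272. Vieweg, 1994.

\bibitem{CT:11}
E.~Carberry and K.~Turner.
Toda frames, harmonic maps and extended Dynkin diagrams.
arXiv:1111.4028, 2011.

\bibitem{DS:85}
V.~G. Drinfeld and V.~V. Sokolov.
Lie algebras and equations of Korteweg--de Vries type.
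\emph{J. Soviet Math.}, 30:1975--2036, 1985.

\bibitem{FPPS:92}
D.~Ferus, F.~Pedit, U.~Pinkall and I.~Sterling.
Minimal tori in $S^4$.
\emph{J. Reine Angew. Math.}, 429:1--47, 1992.

\bibitem{HR:05}
F.~H\'elein and P.~Romon.
Hamiltonian stationary tori in the complex projective plane.
\emph{Proc. London Math. Soc.}, 90:472--496, 2005. arXiv:math/0310095.

\bibitem{Hitchin:90}
N.~Hitchin.
Harmonic maps from a 2-torus to the 3-sphere.
\emph{J. Differential Geom.}, 31:627--710, 1990.

\bibitem{Kostant:59}
B.~Kostant.
The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group.
\emph{Amer. J. Math.}, 81:973--1032, 1959.

\bibitem{Matsushima:59}
Y.~Matsushima.
Fibr\'es holomorphes sur un tore complexe.
\emph{Nagoya Math. J.}, 14:1--24, 1959.

\bibitem{Morimoto:59}
A.~Morimoto.
Sur la classification des espaces fibr\'es vectoriels holomorphes sur un tore complexe admettant des connexions holomorphes.
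\emph{Nagoya Math. J.}, 15:83--154, 1959.

\bibitem{PS:89}
U.~Pinkall and I.~Sterling.
On the classification of constant mean curvature tori.
\emph{Ann. of Math.}, 130:407--451, 1989.

\end{thebibliography}

\end{document}
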